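# Woeginger's Hiking Problem in Nearly Cubic Time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In Woeginger's Hiking Problem, each of $n$ agents $e$ approves the group sizes in an interval $[\ell_e,r_e]\subseteq[1,n]$. A partition of the agents is *wonderful* if every agent approves the size of its group. The task is to find a wonderful partition or report that none exists.

**Previous results.** Woeginger [5] asked whether the problem is solvable in polynomial time. Constantinescu, Lenzner, Reiffenhäuser, Schmand and Varricchio [2] gave an $O(n^5)$ algorithm by adapting the rectangle-stabbing dynamic program of Even et al. [3]. This is the best bound I know of, although I could not search the literature for later work. Their table has $\Theta(n^4)$ entries, so faster transitions alone cannot bring the exponent below 4.

**Theorem.** *Woeginger's Hiking Problem, including the construction of a partition, can be solved deterministically in $O(n^3\log^2 n)$ time.*

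The model is a RAM with $O(\log n)$-bit words. The algorithm uses no fast matrix multiplication.

**Approach.** We solve a relaxation in which some agents may be left out, provided that enough groups have been formed. Three new ingredients make this work.

1. A relaxed solution can be repaired by enlarging groups one seat at a time (Section 4).
2. As agents are inserted one by one, the meaning of "enough groups" needs to change only $O(n^2\log^2 n)$ times in total over all ranges of sizes (Section 3).
3. Two numbers per state suffice, and between these changes almost all transitions are redundant (Sections 5 and 6).

The earliest-due-date decomposition in Lemma 11 comes from [2, 3]. Opening groups as late as possible is a standard scheduling idea; see, for example, [1]. The only outside facts used are Hall's theorem and the augmenting-path characterization of maximum matchings.

## 2. Bins and greedy lists

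Number the agents so that $r_1\le\dots\le r_n$, and put $r_0=0$. Define
$$R_i(a,b)=\{e\le i: a<\ell_e\le b\},\qquad N_i(a,b)=|R_i(a,b)|,$$
$$I(a,b)=\{e: a<\ell_e,\ r_e<b\},\qquad \lambda(b)=|\{e:r_e<b\}|.$$
We call the index $i$ *time*. A *state* is a triple $(a,b,i)$ with $0\le a\le b\le n$, $b\ge1$ and $\lambda(b)\le i\le n$. For a state,
$$I(a,b)=R_{\lambda(b)}(a,b)\subseteq R_i(a,b),$$
and every agent of $R_i(a,b)\setminus I(a,b)$ approves $b$.

A *bin* of size $s\in[1,n]$ has $s$ seats, usable by agents who approve $s$. A *list* $S=(s_1\le\dots\le s_k)$ is a multiset of bins. Write $|S|=k$ and $\|S\|=\sum_v s_v$. Write $S\le S'$ if the lists have equal length and the inequality holds in every coordinate.

A list *covers* a set $A$ of agents if all of $A$ can be seated. It is *fillable from* $A$ if all its seats can be occupied by distinct agents of $A$. If both hold, every seating of $A$ is a wonderful partition of $A$.

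**Lemma 1.** *Let $s_0<\ell_e$ for all $e\in A$, and put $s_{k+1}=n+1$. The list $(s_1,\dots,s_k)$ covers $A$ if and only if, for all $0\le p<q\le k+1$,*
$$H(p,q):\qquad |A\cap I(s_p,s_q)|\le\sum_{p<v<q}s_v.$$

*Proof.* Agents of $I(s_p,s_q)$ can use only bins $p+1,\dots,q-1$, which proves necessity.

Conversely, the inequalities $H(p,p+1)$ imply that every agent approves some bin. The bins it approves are consecutive. Split the neighbourhood of any subset of $A$ into maximal runs of consecutive bins. Adding the inequalities for these runs gives Hall's condition. ∎

**Lemma 2.** *Let $S\le S'$ be nonempty lists. If $S$ covers $A$ and $S'$ covers $\{e\in A:r_e<\max S'\}$, then $S'$ covers $A$.*

*Proof.* Take $s_0=s'_0=0$. For $S'$, the inequalities $H(p,q)$ with $q\le k$ follow from the second assumption. Those with $q=k+1$ hold for $S$ and are preserved when sizes increase. ∎

For $0\le c\le n$, define the *greedy sequence* recursively:
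$$g_q(c)=\max\{y\le n:\ (g_1(c),\dots,g_{q-1}(c))\text{ covers }I(c,y)\}.$$
It is nondecreasing in $q$, and $g_1(c)\ge\min(c+1,n)$. Put $G_h(c)=\sum_{q=1}^h g_q(c)$.

**Lemma 3.**

- (a) *If $(s_1,\dots,s_k)$ covers $I(c,s_k)$, then $s_q\le g_q(c)$ for all $q\le k$.*
- (b) *If $1\le y\le n$ and at most $h-1$ bins cover $I(c,y)$, then $g_h(c)\ge y$. In particular, $g_{n+1}(c)=n$.*
- (c) *$g_q(c)$ is nondecreasing in $c$.*

*Proof.* (a) Use induction on $q$. The list $(s_1,\dots,s_{q-1})$ covers $I(c,s_q)$, which settles $q=1$. For $q>1$, this list is coordinatewise at most $(g_1(c),\dots,g_{q-1}(c))$. The latter list covers $I(c,g_{q-1}(c))$, so by Lemma 2 it covers $I(c,s_q)$. Hence $g_q(c)\ge s_q$.

(b) Discard the bins of size at least $y$, which are unused. Pad with bins of size $y$ to length $h$ and apply (a). For the last claim, give each agent its own bin.

(c) The list $(g_1(c),\dots,g_q(c))$ covers $I(c+1,g_q(c))$. Apply (a). ∎

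For a state $(a,b,i)$, let $k_i(a,b)$ be the minimum length of a list that has maximum $b$ and covers $R_i(a,b)$. This number is at most $n+1$ and is nondecreasing in $i$. Also define
$$E_h(a,b)=\big(\min(g_q(a),b)\big)_{q=1}^h,\qquad U_h(a,b)=\|E_h(a,b)\|.$$

A *split* of the state $(a,b,i)$ is a triple $(x,j,h)$ with
$$a<x\le b,\qquad \lambda(b)\le j\le i,\qquad h\ge k_i(x,b)$$
that satisfies
$$N_j(a,x)+U_h(x,b)\ge N_i(a,b).\tag{1}$$

**Lemma 4.** *Let $(a,b,i)$ be a state.*

- (a) *For $h\ge k_i(a,b)$, the list $E_h(a,b)$ has maximum $b$ and covers $R_i(a,b)$. It is coordinatewise largest among lists of length $h$ with these two properties. In particular,*
$$g_h(a)\ge b,\qquad U_h(a,b)\ge N_i(a,b),\qquad U_{h+1}(a,b)=U_h(a,b)+b.$$
- (b) *If $(x,j,h)$ is a split and $k=k_j(a,x)+h$, then*
$$k\ge k_i(a,b),\qquad U_k(a,b)\ge N_j(a,x)+U_h(x,b).$$

*Proof.* (a) A list $S$ of length $h$ with the two properties exists, by padding with bins of size $b$. Every such list covers $I(a,b)$, so Lemma 3(a) gives $S\le E_h(a,b)$. Thus $g_h(a)\ge b$, and the greedy bins of size below $b$ cover $I(a,b)$. Now apply Lemma 2.

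(b) Cover $R_j(a,x)$ by $k_j(a,x)$ bins with maximum $x$, and cover $R_i(x,b)$ by $E_h(x,b)$. By (1), the second list has at least $N_i(a,x)-N_j(a,x)$ free seats. Its sizes lie in $[x,b]$. Every agent of $R_i(a,x)\setminus R_j(a,x)$ approves all these sizes, since $j\ge\lambda(b)$.

The union of the two lists therefore covers $R_i(a,b)$. It has $k$ bins, maximum $b$, and at least $N_j(a,x)+U_h(x,b)$ seats. Apply (a). ∎

By part (a), condition (1) is automatic when $j=i$. Part (b) then gives, for $a<x<b$,
$$d_i(a,x,b):=k_i(a,x)+k_i(x,b)-k_i(a,b)\ge0.\tag{2}$$

## 3. Quotas that rarely change

A quota will prescribe how many bins larger than $c$ a relaxed solution must have. The two requirements below leave a gap of $g_h(c)-b$ seats. We use this gap to make many quotas change at the same time.

**Lemma 5.** *There are positive integers $\nu_i(c,b)$, for $0\le c<b\le n$ and $0\le i\le n$, with the following properties.*

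- **(Q1)** *If $h\ge\nu_i(c,b)$, then $N_i(c,b)\le G_h(c)$.*
- **(Q2)** *If $h\ge1$, $g_h(c)\ge b$ and $N_i(c,b)\le G_{h-1}(c)+b$, then $h\ge\nu_i(c,b)$.*
- **(Q3)** *For each $a$, there are only $O(n^2\log n/(a+1))$ pairs $(b,i)$ such that $\nu_i(c,b)\ne\nu_{i-1}(c,b)$ for some $c\in[a,b)$.*

*Proof.* Call $(c,h,b)$ *eligible* if $c<b\le g_h(c)$ and $1\le h\le n+1$. We give each eligible triple an expiry time $\gamma\in[0,n]$ such that, for all $i$,
$$N_i(c,b)\le G_{h-1}(c)+b\ \Longrightarrow\ i\le\gamma\ \Longrightarrow\ N_i(c,b)\le G_h(c).\tag{3}$$

If $G_h(c)\ge n$, take $\gamma=n$. Otherwise call the triple *critical*. A critical triple satisfies $h(c+1)\le G_h(c)<n$.

For a critical triple, let $\Delta$ be the largest power of two that is at most $g_h(c)-b+1$. Put
$$\Phi_h(c)=G_h(c)+|\{e:\ell_e\le c\}|<2n.$$
Group the critical triples into classes by the key
$$\big(h,\ b,\ \Delta,\ \lfloor\Phi_h(c)/\Delta\rfloor\big).$$
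If $c^*$ is the smallest value of $c$ in a class, give the whole class the expiry time
$$\gamma=\max\{i\le n:N_i(c^*,b)\le G_h(c^*)\}.$$

We verify (3). If $i\le\gamma$, then
$$N_i(c,b)\le N_i(c^*,b)\le G_h(c^*)\le G_h(c).$$
For the other implication, note that $\Phi_h(c)-\Phi_h(c^*)\le\Delta-1\le g_h(c)-b$. Hence $N_i(c,b)\le G_{h-1}(c)+b$ implies
$$
\begin{aligned}
N_i(c^*,b)&\le G_h(c)-(g_h(c)-b)+|\{e:c^*<\ell_e\le c\}|\\
&=G_h(c^*)+\Phi_h(c)-\Phi_h(c^*)-(g_h(c)-b)\\
&\le G_h(c^*),
\end{aligned}
$$
and so $i\le\gamma$.

Let $\nu_i(c,b)$ be the least $h$ for which $(c,h,b)$ is eligible and has expiry time at least $i$. The value $h=n+1$ always qualifies. Properties (Q1) and (Q2) follow from (3).

For (Q3), we first count classes. Fix $h$ and $\Delta$. By Lemma 3(c), both coordinates of
$$\big(\lfloor g_h(c)/\Delta\rfloor,\ \lfloor\Phi_h(c)/\Delta\rfloor\big)$$
are nondecreasing in $c$. Over critical triples, this pair therefore takes at most $1+3n/\Delta\le4n/\Delta$ values. Each value allows at most $2\Delta$ choices of $b$, because $\Delta\le g_h(c)-b+1<2\Delta$. So there are at most $8n$ classes for each $(h,\Delta)$, and $O(n\log n)$ classes for each $h$.

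If $\nu_i(c,b)\ne\nu_{i-1}(c,b)$ with $c\ge a$, then $i-1$ is the expiry time of a critical triple $(c,h,b)$. This triple has $h<n/(a+1)$, and its class determines $(b,i)$. This proves (Q3). ∎

For $a<b$, call a time $i\in[\lambda(b),n]$ a *reset* of the pair $(a,b)$ if at least one of the following holds:

- $i=\lambda(b)$;
- $k_i(a,b)\ne k_{i-1}(a,b)$;
- $\nu_i(c,b)\ne\nu_{i-1}(c,b)$ for some $c\in[a,b)$.

**Lemma 6.** *The total number of resets, over all pairs, is $O(n^2\log^2n)$. Only $O(n^2)$ are of the first two kinds.*

*Proof.* Agents of $R_n(a,b)$ numbered above $\lambda(b)$ approve $b$, so
$$k_n(a,b)\le k_{\lambda(b)}(a,b)+\lceil n/b\rceil.$$
The first two kinds thus contribute at most $\sum_b b(1+\lceil n/b\rceil)=O(n^2)$. For the third kind, sum (Q3) over $a$. ∎

## 4. The relaxation and its repair

A *witness* for a state $(a,b,i)$ is a list $S$ with maximum $b$ such that:

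- **(W1)** $S$ covers $I(a,b)$.
- **(W2)** The sublist of bins smaller than $b$ is fillable from $R_i(a,b)$.
- **(W3)** For each $c\in[a,b)$, at least $\nu_i(c,b)$ bins of $S$ are larger than $c$.

A witness need not cover $R_i(a,b)$. However, if it has at most $N_i(a,b)$ seats, it can be repaired.

**Lemma 7 (Repair).** *Let $a<x$, and let $S$ be a witness for $(a,x,j)$ with $\|S\|\le N_j(a,x)$. For every $t\in[\lambda(x),j]$ there is a list $S_t\ge S$ that*

- *is fillable from $R_j(a,x)$,*
- *covers $R_t(a,x)$, and*
- *has maximum at most $\max(x,r_t)$.*

*In particular, $R_j(a,x)$ has a wonderful partition.*

*Proof.* We use induction on $t$.

*Base case.* For $t=\lambda(x)$ take $S_t=S$. Only fillability needs proof. Seat $I(a,x)$ using (W1), which uses only bins smaller than $x$. By (W2), augmenting paths extend this to a seating that fills those bins from $R_j(a,x)$ and still seats all of $I(a,x)$. The remaining agents approve $x$. Since $\|S\|\le N_j(a,x)$, they suffice to fill the remaining bins.

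*Locating a violation.* Let $t>\lambda(x)$. Write $S_{t-1}=(s_1,\dots,s_k)$, $s_0=a$ and $A=R_t(a,x)$. Then $a<s_1$ and $s_k\le r_t$. If $S_{t-1}$ covers $A$, keep it.

Otherwise, some inequality of Lemma 1 fails. Those with $q\le k$ do not count agent $t$, so they hold. Let $p$ be the largest index for which $H(p,k+1)$ fails. Put $c=s_p$ and $B=\{e\in A:\ell_e>c\}$. Since $B$ is nonempty, $c<x$.

In a seating of $A\setminus\{t\}$, the agents of $B\setminus\{t\}$ use only bins $p+1,\dots,k$. As $H(p,k+1)$ fails, they fill these bins, $t\in B$, and
$$|B|=1+\sum_{v>p}s_v.$$
Consequently the first $p$ bins cover $A\setminus B$.

*Adding one seat.* The original list $S$ has at most $k-p$ bins larger than $c$. By (W3) and (Q1),
$$G_{k-p}(c)\ge N_j(c,x)\ge|B|>\sum_{v>p}s_v.$$
Put $z_p=c$ and $z_v=g_{v-p}(c)$ for $v>p$. There is therefore a first index $u\in(p,k]$ with $s_u<z_u$. Let $u'$ be the last index with $s_{u'}=s_u$. Obtain $S_t$ by increasing $s_{u'}$ by one. The list stays sorted, and its sizes stay at most $n$.

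We claim that the new bins $p+1,\dots,k$ cover $B$. Apply Lemma 1 with left sentinel $s_p=c$, keeping the present indices. Before the change, only $H(p,k+1)$ failed, and the new seat repairs it. Only inequalities of the form $H(p',u')$ can have become harder. In terms of the old sizes:

- If $u\le p'<u'$, the relevant set is $I(s_u,s_u+1)=\emptyset$.
- If $p\le p'<u$, the choice of $u$ and the definition of the greedy sequence give
$$|I(s_{p'},s_u+1)|\le|I(z_{p'},z_u)|\le\sum_{p'<v<u}z_v\le\sum_{p'<v<u'}s_v.$$

This proves the claim, so $S_t$ covers $A$.

The new bins $p+1,\dots,k$ have exactly $|B|$ seats, so $B$ fills them. Their sizes are therefore at most $r_t$. The first $p$ bins keep their old filling, which uses only agents with $\ell_e\le c$ and is thus disjoint from $B$. Hence $S_t$ is fillable from $R_j(a,x)$. ∎

**Lemma 8 (Composition).** *Let $(x,j,h)$ be a split of $(a,b,i)$. Let $P$ be a witness for $(a,x,j)$ with $\|P\|\le N_j(a,x)$, and let $Q$ be a witness for $(x,b,i)$ with $|Q|\ge h$. Then $(a,b,i)$ has a witness with $|P|+|Q|$ bins and at most $N_j(a,x)+\|Q\|$ seats.*

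*Proof.* Apply Lemma 7 to $P$ with $t=\lambda(b)$. The resulting list $P'$ has sizes at most $b$, is fillable from $R_j(a,x)$, and covers $R_{\lambda(b)}(a,x)$. Let $S$ be the multiset union of $P'$ and $Q$. It has maximum $b$ and satisfies the claims on bins and seats.

Condition (W1) holds because $I(a,b)=R_{\lambda(b)}(a,x)\cup I(x,b)$. Condition (W2) holds because $R_j(a,x)$ and $R_i(x,b)$ are disjoint subsets of $R_i(a,b)$. For $c\ge x$, condition (W3) is inherited from $Q$.

Fix $c\in[a,x)$, and let $m$ be the number of bins of $P'$ larger than $c$. Since $P'\ge P$, (W3) and (Q1) give $G_m(c)\ge N_j(c,x)$.

These $m$ bins cover $R_{\lambda(b)}(c,x)$. For $q\ge1$, put $y=\min(g_q(x),b)$. Together with $g_1(x),\dots,g_{q-1}(x)$, the $m$ bins cover $I(c,y)$. Lemma 3(b) yields
$$g_{m+q}(c)\ge\min(g_q(x),b).$$
Since $g_h(x)\ge b$, we obtain $g_{m+h}(c)\ge b$ and
$$G_{m+h-1}(c)+b\ge N_j(c,x)+U_h(x,b)\ge N_i(c,b).$$
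The last inequality follows from (1) and $N_j(a,c)\le N_i(a,c)$.

By (Q2), $m+h\ge\nu_i(c,b)$. Every bin of $Q$ has size at least $x>c$, so $S$ has at least $m+h$ bins larger than $c$. This proves (W3). ∎

## 5. The algorithm

For each state we compute two numbers $D_i^0(a,b)$ and $D_i^1(a,b)$, possibly infinite. A finite $D_i^\varepsilon(a,b)$ will bound the number of seats of some witness with at least $k_i(a,b)+\varepsilon$ bins.

We use the following terms.

- A pair $a<b$ is *$\varepsilon$-full* at time $i$ if $D_i^\varepsilon(a,b)\le N_i(a,b)$.
- A pair *wakes* at time $i$ if $i$ is not one of its resets and, for some $\varepsilon$, it is $\varepsilon$-full at time $i$ but not at time $i-1$.
- A triple $a<x<b$ is *active* at time $i$ if $(a,x)$ wakes, or if $i$ is a reset of $(a,x)$, $(x,b)$ or $(a,b)$.
- To *offer* $(k,T)$ to the state $(a,b,i)$ means to replace $D_i^\varepsilon(a,b)$ by $\min(D_i^\varepsilon(a,b),T)$ for each $\varepsilon\in\{0,1\}$ with $k_i(a,b)+\varepsilon\le k$.

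Process the states by increasing $i$, then increasing $b$, then decreasing $a$. Set $D_i^0(b,b)=b$ and $D_i^1(b,b)=2b$. For $a<b$, perform the following steps.

**(A)** If $i$ is not a reset of $(a,b)$, copy both values from time $i-1$.

**(B)** If $i$ is a reset of $(a,b)$, set both values to $\infty$ and make these offers:

- If $I(a,b)=\emptyset$ and $N_i(a,b)\le b$, offer $(1,b)$.
- For each $\delta\in\{0,1\}$ and each split $(x,j,h)$ such that $j<i$, $h=k_i(x,b)+\delta$, and $(a,x)$ is $0$-full at time $j$, offer
$$\big(k_j(a,x)+h,\ \ N_j(a,x)+D_i^\delta(x,b)\big).$$

**(C)** For each active triple $(a,x,b)$ and all $\eta,\delta\in\{0,1\}$ such that $(a,x)$ is $\eta$-full at time $i$, offer
$$\big(k_i(a,x)+\eta+k_i(x,b)+\delta,\ \ N_i(a,x)+D_i^\delta(x,b)\big).$$

**(D)** Replace $D_i^1(a,b)$ by $\min(D_i^1(a,b),D_i^0(a,b)+b)$.

Answer **yes** if and only if, for some $b$ with $N_n(0,b)=n$, the pair $(0,b)$ is $0$-full at time $n$.

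All steps preserve the inequality $D_i^0(a,b)\le D_i^1(a,b)$.

## 6. Correctness

**Lemma 9 (Soundness).** *If $D_i^\varepsilon(a,b)$ is finite, then $(a,b,i)$ has a witness with at least $k_i(a,b)+\varepsilon$ bins and at most $D_i^\varepsilon(a,b)$ seats.*

*Proof.* Use induction along the computation. For $a=b$ we have $k_i(b,b)=1$, and the witnesses are $(b)$ and $(b,b)$.

In (A), the relevant quotas and $k_i(a,b)$ are unchanged, while the set $R_i(a,b)$ can only grow. The old witness remains valid.

For the first offer in (B), the list $(b)$ is a witness: (W3) follows from (Q2) with $h=1$. The other offers in (B), and all offers in (C), are justified by Lemma 8. For (D), add a bin of size $b$. ∎

The next lemma shows that nothing is lost by restricting (C) to active triples.

**Lemma 10 (Skipped transitions).** *Let $a<x<b$, $i\ge\lambda(b)$ and $\varepsilon,\eta,\delta\in\{0,1\}$. If $(a,x)$ is $\eta$-full at time $i$ and $\varepsilon\le\eta+\delta+d_i(a,x,b)$, then*
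$$D_i^\varepsilon(a,b)\le N_i(a,x)+D_i^\delta(x,b).$$

*Proof.* Use lexicographic induction on $(i,b,b-x,\delta)$. If the triple is active, step (C) gives the claim.

Otherwise, none of the three pairs is reset. So $d_i(a,x,b)=d_{i-1}(a,x,b)$, and $(a,x)$ was already $\eta$-full at time $i-1$. We may assume that $D_i^\delta(x,b)$ is finite. Its value came from (A), (D) or (C).

*It came from (A).* By induction,
$$D_i^\varepsilon(a,b)\le D_{i-1}^\varepsilon(a,b)\le N_{i-1}(a,x)+D_{i-1}^\delta(x,b)\le N_i(a,x)+D_i^\delta(x,b).$$

In the other two cases all quantities refer to time $i$, and we omit that subscript.

*It came from (D).* Then $\delta=1$. By (2) and induction,
$$D^\varepsilon(a,b)\le D^0(a,b)+b\le N(a,x)+D^0(x,b)+b=N(a,x)+D^1(x,b).$$

*It came from (C).* There are $y\in(x,b)$ and $\eta',\delta'\in\{0,1\}$ such that $(x,y)$ is $\eta'$-full and
$$D^\delta(x,b)=N(x,y)+D^{\delta'}(y,b),\qquad \delta\le\eta'+\delta'+d(x,y,b).$$
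Put $\zeta=\min(1,\eta+\eta'+d(a,x,y))$. Induction for $(a,x,y)$ gives
$$D^\zeta(a,y)\le N(a,x)+D^{\eta'}(x,y)\le N(a,y),$$
so $(a,y)$ is $\zeta$-full.

We check that $\varepsilon\le\zeta+\delta'+d(a,y,b)$. If $\zeta=1$, this follows from (2). Otherwise, the identity
$$d(a,x,y)+d(a,y,b)=d(a,x,b)+d(x,y,b)$$
gives
$$\zeta+\delta'+d(a,y,b)=\eta+d(a,x,b)+\big(\eta'+\delta'+d(x,y,b)\big)\ge\varepsilon.$$
Induction for $(a,y,b)$ now yields
$$D^\varepsilon(a,b)\le N(a,y)+D^{\delta'}(y,b)=N(a,x)+D^\delta(x,b).\qquad∎$$

For completeness we compare the table with exact solutions. A *configuration* of $(a,b,i)$ seats exactly the agents of $R_i(a,b)$ in bins of size at most $b$. One distinguished *open* bin has size $b$ and may have any occupancy. All other bins are full. The *total* $T$ of the configuration is its number of seats, so
$$N_i(a,b)\le T\le N_i(a,b)+b.$$

**Lemma 11 (Completeness).** *If $(a,b,i)$ has a configuration of total $T$, then for some $\varepsilon\in\{0,1\}$,*
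$$D_i^\varepsilon(a,b)\le T\le U_{k_i(a,b)+\varepsilon}(a,b).\tag{4}$$
*In particular, if $R_i(a,b)$ has a wonderful partition with largest size $b$, then $(a,b)$ is $0$-full at time $i$.*

*Proof.* The last claim follows from (4) with $T=N_i(a,b)$, since $D^0\le D^1$. By Lemma 4(a), the right inequality of (4) is automatic when $\varepsilon=1$.

We use induction on the order of the states and, within a state, on $T$. If $a=b$, then $T=b$ and $\varepsilon=0$ works. Let $a<b$.

*Decomposition.* Order the bins by size, with the open bin last. Among seatings with the same bins and occupancies, choose one maximizing
$$\sum_e e\cdot(\text{index of the bin of }e).$$
If $e$ sits in bin $p$ and a seated agent $e'<e$ has $\ell_{e'}\le s_p$, then $e'$ sits in one of the first $p$ bins. Otherwise, since $r_{e'}\le r_e$, swapping the two agents would be feasible and would increase the sum.

Suppose there is a non-open bin. Let $e$ be the largest agent in the non-open bins, let $p$ be its bin, and put
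$$x=s_p,\qquad j=\max(e,\lambda(b)).$$
The first $p$ bins hold exactly $R_e(a,x)$. This set equals $R_j(a,x)$, because seated agents larger than $e$ are in the open bin and therefore exceed $\lambda(b)$. Thus $R_j(a,x)$ has a wonderful partition with largest size $x$.

The later non-open bins contain only agents with left endpoint above $x$. Delete the first $p$ bins, and remove from the open bin all agents with left endpoint at most $x$. This gives a configuration of $(x,b,i)$ with total $T'=T-N_j(a,x)$.

The following four cases are exhaustive.

*Case 1: $i$ is not a reset of $(a,b)$, and either there is only the open bin or $j<i$.* Agent $i$, if present, is in the open bin. Removing it gives a configuration of $(a,b,i-1)$ with total $T$. Induction and (A) give (4), since $k_i(a,b)=k_{i-1}(a,b)$.

*Case 2: $i$ is a reset, and there is only the open bin.* Then $k_i(a,b)=1$ and $T=b=U_1(a,b)$. The first offer in (B) gives (4).

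*Case 3: either $i$ is a reset and $j<i$, or $j=i$ and $x<b$.* By induction, $(a,x)$ is $0$-full at time $j$. Also by induction, for some $\delta$ and $h=k_i(x,b)+\delta$,
$$D_i^\delta(x,b)\le T'\le U_h(x,b).$$
Since $N_j(a,x)+U_h(x,b)\ge T\ge N_i(a,b)$, the triple $(x,j,h)$ is a split. By Lemma 4(b), the number $k=k_j(a,x)+h$ satisfies $k\ge k_i(a,b)$ and $U_k(a,b)\ge T$.

Take $\varepsilon=\min(1,k-k_i(a,b))$. Then the right inequality of (4) holds. Step (B) when $j<i$, or Lemma 10 when $j=i$, gives
$$D_i^\varepsilon(a,b)\le N_j(a,x)+D_i^\delta(x,b)\le T.$$

*Case 4: $j=i$ and $x=b$.* Then $T=N_i(a,b)+b$, and the same state has a configuration of total $N_i(a,b)$. Induction gives $D_i^0(a,b)\le N_i(a,b)$. Step (D) gives (4) with $\varepsilon=1$. ∎

If a wonderful partition exists, apply Lemma 11 to $(0,b,n)$, where $b$ is its largest group size. The algorithm then answers yes. Conversely, if the algorithm answers yes, Lemmas 9 and 7 produce a wonderful partition of all agents.

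## 7. Running time

**Greedy lists.** Prefix sums give all values $N_i(a,b)$ and $|I(a,b)|$ in $O(n^3)$ time.

We need $g_q(c)$ only for $q\le n+2$. Write $g_0(c)=c$. By Lemma 1, a candidate $y\ge g_{q-1}(c)$ is feasible in the definition of $g_q(c)$ exactly when
$$|I(g_p(c),y)|\le G_{q-1}(c)-G_p(c)\qquad(0\le p<q).$$
For fixed $c$, a sweep in which $q$ and $y$ only increase makes $O(n)$ such tests, each taking $O(n)$ time. Hence all tables $g$, $G$ and $U$ take $O(n^3)$ time.

**The numbers $k_i(a,b)$.** For $a<b$, let $m\ge1$ be least with $g_m(a)\ge b$. By Lemmas 1 and 4(a), $k_i(a,b)$ is the least $k\ge m$ such that
$$N_i(g_p(a),b)\le G_{m-1}(a)-G_p(a)+(k-m+1)b\qquad(0\le p<m).$$
One evaluation takes $O(n)$ time. The values are monotone in $i$ and change $O(n^2)$ times in total, by Lemma 6. Locating the changes by binary search takes $O(n^3\log n)$ time.

In $O(n^3)$ further time, tabulate for every pair and every threshold the first time at which $N_i$, respectively $k_i$, reaches that threshold.

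**Quotas and resets.** For fixed $(h,b)$, scan $c$ upwards, remembering the current class for each $\Delta$. This works because $\Phi_h$ is monotone. Each expiry time is then one table lookup.

For fixed $(c,b)$, the quota is nondecreasing in $i$, so one sweep computes all its values. For fixed $(b,i)$, a downward scan over $a$ identifies the resets. All this takes $O(n^3)$ time.

Let $Z=O(n^2\log^2n)$ be the number of resets.

**Steps (A) and (D).** These take constant time per state, hence $O(n^3)$ in total.

**Step (B).** Fix $x$, $\delta$ and the entry $\varepsilon$ to be updated, and put $h=k_i(x,b)+\delta$. An offer affects this entry exactly when $j<i$ is a $0$-full time of $(a,x)$ satisfying
$$j\ge\lambda(b),\qquad N_j(a,x)\ge N_i(a,b)-U_h(x,b),\qquad k_j(a,x)\ge k_i(a,b)+\varepsilon-h.$$
These three inequalities amount to one bound $j\ge j_0$, found in constant time from the threshold tables. The offered number of seats is nondecreasing in $j$, so only the first $0$-full time at or after $j_0$ matters.

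For each pair, maintain an array of these next full times. Whenever the pair is $0$-full at time $t$, write $t$ into the cells after the previous full time, up to and including cell $t$. Maintenance costs $O(n)$ per pair in total. Each reset then takes $O(n)$ time, so (B) costs $O(n^3+nZ)$.

**Step (C).** Between consecutive resets of a pair, its $D$-values do not increase and its $N$-value does not decrease. It therefore wakes at most twice per reset. Each reset or waking activates $O(n)$ triples, giving $O(nZ)$ activations overall.

To enumerate them at time $i$, keep two kinds of lists. For each $a$, list the processed pairs $(a,x)$ that were reset or woke at time $i$. For each $b$, list the processed pairs $(x,b)$ that were reset at time $i$. At the state $(a,b,i)$, scan these two lists, or scan all $x$ if $(a,b)$ itself is reset. Thus (C) costs $O(n^3+nZ)$.

**Constructing the partition.** Store with each finite entry the rule and arguments that produced it, copying this record in (A). Unfold the accepting entry as in Lemma 9.

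Every leaf and every use of (D) contributes at least one bin. Compositions add the numbers of bins, and the final witness has at most $n$ seats. The derivation therefore has $O(n)$ nodes.

Each composition, and the final repair, calls Lemma 7 once. A call has at most $n$ steps. Each step takes $O(n)$ time, since it only checks the inequalities $H(p,k+1)$ and locates $u$ and $u'$. So the group sizes are found in $O(n^3)$ time. A bipartite matching between the $n$ agents and the $n$ seats gives the partition in another $O(n^3)$ time.

The total time is $O(n^3\log n+nZ)=O(n^3\log^2n)$. This proves the theorem. ∎

## 8. A consequence and the scope of the result

**Corollary.** *Suppose each agent has its own cost function on group sizes, single-peaked in the natural order. A partition minimizing the maximum cost can be found in $O(n^3\log^3n)$ time.*

*Proof.* Following [2], sort the at most $n^2$ cost values and binary-search for the optimum. For each threshold, the sizes acceptable to an agent form an interval. Reject the threshold if some interval is empty, and otherwise apply the theorem. ∎

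The bound in [2] for this problem is $O(n^5\log n)$.

The repair lemma uses the fact that moving a bin one position to the right adds exactly one seat. I therefore do not claim the new bound for intervals over a permuted order of sizes. The deletion and maximum-satisfaction variants of [2] are not treated here either.
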